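\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\vp{\varphi}

\begin{document}
\title{A circle relating two genus two curves of the Kowalewski top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lepr\'evost and Markushevich proved that Kowalewski's curve and the curve
of Bobenko, Reyman and Semenov-Tian-Shansky have isogenous, generically
non-isomorphic Jacobians. Their proof rests on Richelot's theorem and on a
computation of Igusa invariants. We give a short proof which needs neither.
The same isogeny comes from a circle, whose rational parametrization makes
the action on differentials evident. The Jacobians are distinguished, even
without their polarizations, by the monodromy along one loop.
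\end{abstract}

\maketitle

\section*{Introduction}

When its area integral vanishes, the Kowalewski top can be integrated by
means of either of two curves of genus $2$. One is the curve $C_1$ of
Kowalewski \cite{Kow}. The other, $C_2$, was obtained from a Lax pair by
Bobenko, Reyman and Semenov-Tian-Shansky \cite{BRS}. Lepr\'evost and
Markushevich \cite{LM} recognized $C_1$ as a Richelot transform of $C_2$.
Their theorem says that the resulting map $\psi:J_2\to J_1$ of Jacobians is
an isogeny, and that $J_1$ and $J_2$ are generically non-isomorphic. They
take the properties of Richelot's correspondence from \cite{BM,CF}, and
obtain the second assertion from a computation of Igusa invariants, which
they do not print.

Other routes to the isogeny are known. Fedorov, Garc\'{\i}a-Naranjo and
Naranjo \cite{FGN} explain it through Barth's dual pencils of genus $3$
curves. Donagi and Livn\'e \cite{DL} derive the general Richelot isogeny
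from the bigonal construction. The shortest treatment we know is Mestre's
\cite{Me}, which works in every genus. After a normalization of the branch
points, it uses the genus one curve $x^2z^2-v^2(x^2+z^2)+1=0$ and
polynomial congruences modulo its equation.

For the curves of the top, a circle is enough. After a translation, both
equations contain the same quadratic polynomial $F$, evaluated at
$x^2+2Hx$ in one and at $-X^2$ in the other. We set these arguments equal.
If $s$ denotes the slope $X/x$ on the resulting circle, the whole
correspondence is
$$(x,u)\longmapsto \bigl(sx,\,(s-1)u\bigr),$$
and $F$ plays no part in the computation of its differential.

This circle is a limit of Mestre's curve: replace $(x,z)$ by $(vx,1/vz)$,
clear denominators and let $v\to0$. As in \cite{Me}, we compose the
correspondence with its transpose, and as in \cite{BM}, we take traces of
differentials. A similar pair of double covers gives Richelot isogenies in
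characteristic $2$ in the work of Brock and Howe \cite[\S5.1]{BH}. We have
not seen the circle applied to the top before. No result of these papers is
used in our proof.

In Section 1, we write down the curves and the formulas defining $\psi$.
In Section 2, we construct the isogeny, find the structure of its kernel,
and check that it is $\psi$. In Section 3, we separate the Jacobians by the
Picard--Lefschetz formula, and conclude with the theorem and its two
corollaries. The further steps of the tower of \cite{LM} are not part of
that theorem, and we do not discuss them.

\section{The two curves}

Let $H$ be the energy and $I_2$ the Kowalewski integral, normalized as in
\cite{LM}. Put $k=I_2/4$ and $K=\QQ(H,I_2)$. We regard $H$ and $k$ as
independent variables, and embed $K$ in $\CC$ when convenient. The curves
are the smooth projective models of
\begin{align*}
C_1:&\quad \eta^2=2\xi\bigl((\xi-H)^2+1-k\bigr)\bigl((\xi-H)^2-k\bigr),\\
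C_2:&\quad u^2=x(x^2+2Hx+k)(x^2+2Hx+k-1).
\end{align*}
Set $\xi=X+H$, $\eta=iW$ and $F(t)=(t+k)(t+k-1)$. The equations become
\begin{equation}\label{curves}
C_1:\ W^2=-2(X+H)\,F(-X^2),\qquad C_2:\ u^2=x\,F(x^2+2Hx).
\end{equation}
This substitution is the only place where $i$ enters the field of
definition.

Richelot's correspondence, as applied in \cite{LM}, reads
\begin{equation}\label{Richelot}
(x^2+2Hx+k)(X^2+1-k)=2x(X+H),\qquad uW=2x(X+H)(X-x).
\end{equation}
For a point $P=(x,u)$ of $C_2$ with $u\ne0,\infty$, let $R(P)$ be the sum
of the two solutions $(X,W)$ of \eqref{Richelot}. The map $\psi$ is given
on divisor classes of degree zero by
$$\psi\Bigl[\sum n_jP_j\Bigr]=\Bigl[\sum n_jR(P_j)\Bigr].$$
We borrow only these formulas. That $R(P)$ lies on $C_1$ and that $\psi$
is well defined will come out of the proof.

\section{The circle correspondence}

The circle $X^2+x^2+2Hx=0$ is parametrized by
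$$x=\frac{-2H}{1+s^2},\qquad X=sx .$$
On it the two values of $F$ in \eqref{curves} agree, and
$$-2(X+H)=-2sx+(1+s^2)x=(s-1)^2x .$$
Let $Z$ be the smooth projective curve $u^2=xF(-X^2)$, with coordinates
$(s,u)$. It is irreducible, since the right-hand side has a pole of order
$5$ at $s=i$. By \eqref{curves}, we have two maps defined over $K$:
\begin{align*}
p:Z\to C_2,&\qquad (s,u)\mapsto (x,u),\\
q:Z\to C_1,&\qquad (s,u)\mapsto (X,W)=\bigl(sx,(s-1)u\bigr).
\end{align*}
Both are double covers. The sheets of $p$ are exchanged by $s\mapsto-s$
with $u$ fixed, and those of $q$ by $s\mapsto1/s$ with $W$ fixed. Define
$$\vp=q_*p^*:J_2\to J_1,\qquad \vp'=p_*q^*:J_1\to J_2 .$$
To pull a differential back by $\vp$, one lifts it from $C_1$ to $Z$ and
sums over the two sheets of $p$. The same holds for $\vp'$, with the roles
of the curves reversed.

\begin{prop}\label{isog}
The map $\vp$ is an isogeny with kernel $(\ZZ/2\ZZ)^2$, and
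\begin{equation}\label{diff}
\vp^*\frac{dX}{W}=\frac{dx}{u},\qquad
\vp^*\frac{X\,dX}{W}=\frac{x\,dx}{u}.
\end{equation}
\end{prop}

\begin{proof}
On the circle, $X\,dX=-(x+H)\,dx=\frac12(s^2-1)x\,dx$. Hence, on $Z$,
\begin{equation}\label{key}
\frac{dX}{W}=\frac{1+s^{-1}}{2}\,\frac{dx}{u},\qquad
\frac{X\,dX}{W}=\frac{1+s}{2}\,\frac{x\,dx}{u}.
\end{equation}
Summing over $s$ and $-s$ gives \eqref{diff}. So the differential of $\vp$
is invertible, and $\vp$ is an isogeny.

For the kernel, solve \eqref{key} for $dx/u$ and $x\,dx/u$, and sum over
$s$ and $1/s$. Since $\frac2{1+s}+\frac2{1+s^{-1}}=2$, we get
$\vp'\vp=2$. Pull-back and push-forward are dual homomorphisms of
Jacobians, so $\vp'$ is dual to $\vp$ and has the same degree. Thus
$(\deg\vp)^2=16$, and $\ker\vp$ is a group of order $4$ killed by $2$.
\end{proof}

It remains to recognize $\vp$ as the particular isogeny named in \cite{LM}.

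\begin{prop}\label{same}
The map $\psi$ is well defined and equal to $\vp$.
\end{prop}

\begin{proof}
Fix $P=(x,u)\in C_2$ with $u\neq0,\infty$, and put $D(P)=q_*p^*P$. With
$a=x^2+2Hx+k$ and $b=X^2-k$, consider the polynomials in $X$
$$m=a(b+1),\qquad n=2x(X+H),\qquad e=a+b=X^2+x^2+2Hx .$$
Then $(X-x)^2=e-n$. By \eqref{curves}, on $C_1$ we have
$u^2W^2=-na(a-1)b(b+1)=mn(e-m)$. Therefore
$$m^2(X-x)^2-u^2W^2=m\cdot(m-n)\cdot e .$$
It follows that the zeros of the function $uW-m(X-x)$ on $C_1$ are the
points with $W=m(X-x)/u$ lying over the roots of these three quadratic
factors, counted with multiplicity.
\begin{itemize}
\item The roots of $m$ give a sum $T$ of two Weierstrass points, which does
not depend on $P$.
\item The roots of $m-n$ give $R(P)$, by \eqref{Richelot}.
\item At a root $X=sx$ of $e$ we have $m=-a(a-1)=-u^2/x$, so $W=-(s-1)u$.
These roots give $\iota D(P)$, where $\iota$ is the hyperelliptic
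involution.
\end{itemize}
The only pole is at infinity, so $T+R(P)+\iota D(P)\sim6\infty$. As
$D(P)+\iota D(P)\sim4\infty$, we find $R(P)\sim D(P)+2\infty-T$. The
constant term cancels on divisors of degree zero, and every class has a
representative avoiding the points with $u=0,\infty$.
\end{proof}

\section{Comparison of the Jacobians}

We shall use the Picard--Lefschetz formula in the following form (see
\cite[Chapters 6 and 9]{FM}). Suppose that two branch points of a genus $2$
curve make $r$ half-turns about each other in a disc containing no other
branch point, the family being topologically trivial outside the disc. Then
the monodromy on $H_1(C,\ZZ)$ is
$$\gamma\longmapsto\gamma+r\langle\gamma,\delta\rangle\delta .$$
Here $\delta$ is the cycle lying over the segment between the two points.
It is a member of a symplectic basis.

Suppose that $J_1$ and $J_2$ are isomorphic over $\overline K$. An
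isomorphism is defined over a finite extension of $K$. It therefore spreads
out over a finite unramified cover $V$ of a dense Zariski open set $U$ of
the $(H,k)$-plane, over which both curves are smooth. In particular, the
local systems $H_1(C_1,\ZZ)$ and $H_1(C_2,\ZZ)$ become isomorphic on $V$.

Fix a general value of $H$, with $H\neq0,\pm i$, and let $k$ describe a
small circle about $0$. This loop lies in $U$, and its $N$-th power lifts
to a loop in $V$ for some $N\ge1$. At $k=0$, exactly two branch points of
each curve collide:
$$\pm\sqrt k\quad\text{for } C_1,\qquad\quad
0\ \text{ and }\ -\frac{k}{2H}+O(k^2)\quad\text{for } C_2 .$$
Along the lifted loop, the first pair makes $N$ half-turns and the second
makes $2N$. So the monodromy is the identity modulo $2N$ for $C_2$. It is
not the identity modulo $2N$ for $C_1$, as one sees by taking $\gamma$ with
$\langle\gamma,\delta\rangle=1$. This is a contradiction.

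Together with Propositions \ref{isog} and \ref{same}, this proves the
theorem of Lepr\'evost and Markushevich.

\begin{theo}
The map $\psi:J_2\to J_1$ is an isogeny defined over $\QQ(H,I_2)(i)$, with
kernel $(\ZZ/2\ZZ)^2$. The Jacobians are generically non-isomorphic: there
is no isomorphism between them over the algebraic closure of $\QQ(H,I_2)$,
even if the polarizations are ignored.
\end{theo}

The restriction to generic parameters is needed. For $H=0$, the formulas
for $q$ with $s=i$ give an isomorphism $C_2\to C_1$.

\begin{cor}
For generic $H$ and $I_2$, the curves $C_1$ and $C_2$ are not isomorphic,
and every morphism from one to the other is constant.
\end{cor}

\begin{proof}
Isomorphic curves have isomorphic Jacobians. By the Hurwitz formula, a
non-constant morphism between curves of genus $2$ is an isomorphism.
\end{proof}

Non-isomorphism of the curves, which is what Igusa invariants detect, can
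also be seen without monodromy. Take any real $H\ne0$ and $k<0$, for
instance an algebraically independent pair. All six branch points of $C_2$
lie on the circle $\RR\cup\{\infty\}$. Five branch points of $C_1$ lie on
the circle $i\RR\cup\{\infty\}$, and the sixth, $X=-H$, does not. No
M\"obius transformation carries one set to the other.

Finally, recall from \cite[Section 1]{LM} that the motion of the top has
constant velocity $(0,-\sqrt2)$ on $J_2$ in the basis $dx/u$, $x\,dx/u$
(Dubrovin's flow). On $J_1$ it has constant velocity $(0,i\sqrt2)$ in the
basis $d\xi/\eta$, $\xi\,d\xi/\eta$ (Kowalewski's flow).

\begin{cor}
The isogeny $\psi$ carries Dubrovin's flow to Kowalewski's flow.
\end{cor}

\begin{proof}
Since $\xi=X+H$ and $\eta=iW$, formula \eqref{diff} gives
$$\psi^*\frac{d\xi}{\eta}=-i\,\frac{dx}{u},\qquad
\psi^*\frac{\xi\,d\xi}{\eta}=-i\,\frac{(x+H)\,dx}{u}.$$
On the vector $(0,-\sqrt2)$ these forms take the values $0$ and $i\sqrt2$.
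\end{proof}

\end{document}
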